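\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\cx}{\mathcal X}
\newcommand{\cv}{\mathcal V}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cd}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator*{\esup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
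\numberwithin{equation}{section}

\begin{document}

\title{\bf The Structure of Operators Satisfying\\ Davies-Gaffney Estimates and Its Applications
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary: 47B25; Secondary: 30L99, 31C25, 35K08, 42B15, 42B30.
\endgraf {\it Key words and phrases}. Davies-Gaffney estimate, metric measure space, principal symbol, rectifiable curve, Musielak-Orlicz-Hardy space, spectral multiplier, transplantation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a nonnegative self-adjoint operator on a metric measure space $\cx$, about which nothing is assumed except the Davies-Gaffney estimates. We prove that $L$ is a second order differential operator: Lipschitz functions multiply its form domain, and its double commutators with them are multiplications by a principal symbol $\Gamma(f,g)$, which obeys the Leibniz rule and $0\le\Gamma(f,f)\le|\nabla f|^2$. This property characterizes the Davies-Gaffney estimates. We then find the largest distance between sets for which all such operators satisfy these estimates. It follows that $\cx$ carries such an operator, other than a multiplication operator, if and only if it carries a nonconstant random absolutely continuous curve with absolutely continuous marginals. There is none on the Sierpi\'nski gasket or carpet. We also transplant spectral multiplier estimates from $L$ to the Laplacian of $\rr^k$, where $k$ is the rank of $\Gamma$, on Lebesgue spaces and on the Musielak-Orlicz-Hardy spaces $H_{\varphi,\,L}(\cx)$. As an application, the smoothness $n(1/p-1/2)$ in the H\"ormander-type theorem on $H^p_L(\rr^n)$ is optimal for every nonnegative self-adjoint operator with Gaussian upper bounds.
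\end{abstract}

\tableofcontents

\section{Introduction}

The Hardy spaces of Fefferman and Stein \cite{fs} are adapted to the Laplacian of $\rr^n$. Spaces adapted to other operators were developed in \cite{dy05,amr,hm}, among many other papers. Hofmann, Lu, Mitrea, Mitrea and Yan \cite{hlmmy} showed that, on a metric space with a doubling measure, two hypotheses suffice for such a theory. The operator $L$ is nonnegative and self-adjoint, and it satisfies the estimates of Davies \cite{da} and Gaffney \cite{ga}:
\begin{equation}\label{1.1}
\|\chi_Fe^{-tL}\chi_E\|\le C\exp\left\{-\frac{[\dist(E,F)]^2}{4t}\right\}.
\end{equation}
Under the same hypotheses, D.~Yang and S.~Yang \cite{yy} built the Musielak-Orlicz-Hardy spaces $H_{\varphi,\,L}(\cx)$. Extending a result of Duong and Yan \cite{dy11}, they proved that spectral multipliers with more than $n[q(\varphi)/i(\varphi)-1/2]$ derivatives are bounded on these spaces, where $n$ is the doubling dimension.

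The hypothesis \eqref{1.1} mentions no gradient and no curve. It is equivalent to finite propagation speed for the wave equation \cite{si,cs}, and Coulhon and Sikora \cite[Introduction]{cs} point out that their method, which starts from \eqref{1.1}, does not require a second order differential operator. Yet the standard examples are all of that kind. This suggests three questions. Which operators satisfy \eqref{1.1}? On which spaces do they exist? Is the smoothness in the multiplier theorem needed for each given operator, or only for the Laplacian?

In this paper we answer the first two questions by necessary and sufficient conditions. We answer the third for all operators on $\rr^n$ with Gaussian upper bounds, and give a lower bound in general.

More precisely, let $\fa$ be the quadratic form of $L$. We prove that \eqref{1.1} holds if and only if bounded Lipschitz functions $f$ multiply the domain of $\fa$ and
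\begin{equation}\label{1.2}
\fa(fu,fu)=\re\fa(u,f^2u)+\int_\cx\Gamma(f,f)|u|^2\,d\mu,\qquad 0\le\Gamma(f,f)\le|\nabla f|^2,
\end{equation}
where $\Gamma$ is bilinear and obeys the Leibniz rule (see Theorem \ref{t3.1} below). Thus $[[L,f],g]=-2\Gamma(f,g)$ in the sense of forms, and all triple commutators vanish. This is the algebraic definition of a differential operator of order at most two. The symbol $\Gamma$ vanishes only for multiplication operators, and it is always the carr\'e du champ of a diffusion, although $e^{-tL}$ need not preserve positivity. No doubling condition is used.

Next, let $\rho(E,F)$ be the infimum of the lengths of random curves from $E$ to $F$ whose position at each time has an absolutely continuous law. We prove that \eqref{1.1} implies the same estimate with $\rho(E,F)$ in place of $\dist(E,F)$, and that no larger quantity has this property (see Theorem \ref{t4.2} below). Hence a nontrivial operator exists exactly when there is a nonconstant random curve of this kind. On many spaces of homogeneous type, including the Sierpi\'nski gasket and carpet, the theory of \cite{hlmmy,yy} therefore covers only multiplication operators.

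Finally, suppose that $\Gamma$ has rank at least $k\ge1$. For bounded continuous $m$ and $p\in[1,\infty)$ we prove that
$$\|m(-\Delta)\|_{L^p(\rr^k)\to L^p(\rr^k)}\le\liminf_{t\to0}\|m(tL)\|_{L^p(\cx)\to L^p(\cx)}.$$
We also show that the norm of $L^{i\tau}$ on $H_{\varphi,\,L}(\cx)$ grows at least like $|\tau|^{k(1/p-1/2)}$ when $\varphi$ has uniformly upper type $p\le1$ (see Theorems \ref{t5.4} and \ref{t5.5} below). Gaussian upper bounds on $\rr^n$ force $\Gamma$ to be uniformly elliptic. The multiplier theorems of \cite{dy11,yy} on $H^p_L(\rr^n)$ are then sharp for each such operator (see Theorem \ref{t6.1} below).

We now describe the closest earlier work. For Schr\"odinger operators, \eqref{1.2} is the IMS localization formula \cite{cfks}, and the passage from \eqref{1.2} to \eqref{1.1} is the argument of Gaffney and Davies. Our contribution is the converse. When a local Dirichlet form is given in advance, its carr\'e du champ, intrinsic distance and rank have been studied thoroughly; see \cite{bh,we,hr,hi,mu,em}. In Section \ref{s4} we use the Varadhan formula of Hino and Ram\'irez \cite{hr} and the density theorem of Ambrosio, Gigli and Savar\'e \cite{ags}. Transplantation of multipliers goes back to de Leeuw \cite{dl} and to Mityagin; see Kenig, Stanton and Tomas \cite{kst}. Lower bounds for multipliers were proved by Sikora and Wright \cite{sw} for uniformly elliptic operators in divergence form, and by Martini, M\"uller and Nicolussi Golo \cite{mmn} for sub-Laplacians. These arguments use a given expression for the operator in coordinates. Here no such expression is available, and we use instead the oscillating functions $e^{isf}u$ with $f$ merely Lipschitz.

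The key observation is that a commutator with a Lipschitz function gains a factor $t$ on an operator of propagation $t$. The operators $2t^{-2}[I-\cos(t\sqrt L)]$ approximate $L$ and have propagation $t$. So their double commutators stay bounded and their triple commutators tend to zero.

Two matters are not settled here. When $k<n$ we do not find the exact number of derivatives needed in the multiplier theorem; by \cite{mmn}, the rank does not determine it. Among non-self-adjoint operators, we treat only those given by sectorial forms.

The paper is organized as follows. Section \ref{s2} fixes the setting. The symbol is constructed in Section \ref{s3}, and the existence problem is solved in Section \ref{s4}. Section \ref{s5} contains the applications to spectral multipliers, and Section \ref{s6} treats operators on $\rr^n$.

We end with some conventions. We write $A\ls B$ if $A\le CB$ with $C$ independent of the main parameters, and $A\sim B$ if also $B\ls A$. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ denote the inner product and the norm of the complex space $L^2(\cx)$, and $\|\cdot\|$ also denotes the operator norm. A bounded function is identified with its multiplication operator, $\chi_E$ is the characteristic function of $E$, and $[S,T]:=ST-TS$.

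\section{Preliminaries}\label{s2}

\subsection{Metric measure spaces}

Let $(\cx,d)$ be a complete separable metric space and $\mu$ a nonzero Borel measure which is finite on bounded sets. Completeness is no restriction, since passing to the completion changes neither $L^2(\cx)$ nor \eqref{1.1}. Let $\Lip_b(\cx)$ be the algebra of bounded real-valued Lipschitz functions, $\Lip(f)$ the Lipschitz constant of $f$, and
$$|\nabla f|(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}$$
its \emph{slope}, which is $0$ at isolated points. A bounded operator $T$ on $L^2(\cx)$ has \emph{propagation at most $r$} if $\chi_FT\chi_E=0$ for all Borel sets with $\dist(E,F)>r$. In that case $[T,f]$ has propagation at most $r$ as well.

The first part of the next lemma is a sharp form of an estimate familiar in coarse geometry.

\begin{lemma}\label{l2.1}
{\rm(i)} Let $U$ be a Borel set and let $T=\chi_UT\chi_U$ have propagation at most $r$. Then $\|[T,f]\|\le r\Lip(f|_U)\|T\|$ for all $f\in\Lip_b(\cx)$.

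{\rm(ii)} A bounded operator which commutes with $\Lip_b(\cx)$ is a multiplication operator.
\end{lemma}

\begin{proof}
For $\delta>0$, let $A_j:=\{x\in U:\ j\delta\le f(x)<(j+1)\delta\}$ and $f_\delta:=\sum_jj\delta\chi_{A_j}$. Put $\sigma:=r\Lip(f|_U)+\delta$. Then $\chi_{A_j}T\chi_{A_l}=0$ unless $\delta|j-l|\le\sigma$. For unit vectors $u$ and $v$,
$$s\mapsto\la e^{-isf_\delta}Te^{isf_\delta}u,v\ra=\sum_{j,\,l}e^{is\delta(l-j)}\la\chi_{A_j}T\chi_{A_l}u,v\ra$$
is therefore a trigonometric polynomial with frequencies in $[-\sigma,\sigma]$, bounded by $\|T\|$. Bernstein's inequality at $s=0$ gives $\|[T,f_\delta]\|\le\sigma\|T\|$. Letting $\delta\to0$ proves (i).

In (ii), by bounded pointwise approximation, the operator commutes with $\chi_E$ for closed $E$, and hence for Borel $E$. Since $\mu$ is $\sigma$-finite, $L^\infty(\cx)$ is its own commutant.
\end{proof}

\subsection{Assumptions on operators $L$}

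\noindent{\bf Assumption (A)} The operator $L$ is self-adjoint in $L^2(\cx)$ and $L\ge0$.

\noindent{\bf Assumption (B)} There is a constant $C$ such that \eqref{1.1} holds for all Borel sets $E$, $F$ and all $t>0$.

\medskip

These are the assumptions of \cite{hlmmy,yy}. There any positive constant is allowed in place of $4$, which amounts to multiplying $L$ by a positive number. By \cite[Lemma 3.2 and Theorem 3.4]{cs}, they imply that
\begin{equation}\label{2.1}
\cos(t\sqrt L)\ \text{has propagation at most}\ |t|.
\end{equation}
Let $\cv:=\cd(L^{1/2})$, with its graph norm. For $u,v\in\cv$, put $\fa(u,v):=\la L^{1/2}u,L^{1/2}v\ra$ and $\fa(u):=\fa(u,u)$. With $\fa(u):=\infty$ for $u\notin\cv$, the form $\fa$ is lower semicontinuous on $L^2(\cx)$. We record the argument of Gaffney and Davies.

\begin{lemma}\label{l2.2}
Let $L$ satisfy Assumption (A), and let $f$ be a bounded real Borel function such that
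\begin{equation}\label{2.2}
\re\la Lv,e^{2\alpha f}v\ra\ge-\alpha^2\|e^{\alpha f}v\|^2\quad\text{for all}\ v\in\cd(L)\ \text{and}\ \alpha\ge0.
\end{equation}
If $f\le0$ almost everywhere on $E$ and $f\ge R\ge0$ almost everywhere on $F$, then $\|\chi_Fe^{-tL}\chi_E\|\le e^{-R^2/(4t)}$.
\end{lemma}

\begin{proof}
Let $v_t:=e^{-tL}(\chi_Ev)$. By \eqref{2.2}, $\frac d{dt}\|e^{\alpha f}v_t\|^2\le2\alpha^2\|e^{\alpha f}v_t\|^2$. Hence $e^{\alpha R}\|\chi_Fv_t\|\le e^{\alpha^2t}\|v\|$. Take $\alpha:=R/(2t)$.
\end{proof}

\subsection{Growth functions and the spaces $H_{\varphi,\,L}(\cx)$}\label{s2.3}

Whenever Hardy spaces appear, we work in the setting of \cite{yy}. Thus balls have positive measure and $\mu(B(x,\lambda r))\ls\lambda^n\mu(B(x,r))$ for $\lambda\ge1$. The function $\varphi:\cx\times[0,\infty)\to[0,\infty)$ is a \emph{growth function}. This means that $\varphi(x,\cdot)$ is an Orlicz function, that $\varphi(\cdot,t)$ is a Muckenhoupt $A_q$ weight uniformly in $t$ for some $q$, and that
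\begin{equation}\label{2.3}
a^{p}\varphi(x,t)\ls\varphi(x,at)\ls a^{p_0}\varphi(x,t)\quad\text{for all}\ a\in[0,1],
\end{equation}
with some \emph{uniformly upper type} $p\in(0,1]$ and \emph{uniformly lower type} $p_0\in(0,1]$. Let $q(\varphi)$ and $I(\varphi)$ be the infima of such $q$ and $p$, and $i(\varphi)$ the supremum of such $p_0$. As in \cite{yy}, $\varphi(\cdot,t)$ is also assumed to satisfy the reverse H\"older inequality of order $2/[2-I(\varphi)]$ uniformly in $t$. Write $\varphi(E,t):=\int_E\varphi(x,t)\,d\mu(x)$. By \cite[Section 2.4]{yy},
\begin{equation}\label{2.4}
\varphi\Big(x,\sum_jt_j\Big)\ls\sum_j\varphi(x,t_j)\quad\text{and}\quad\varphi(2B,t)\ls\varphi(B,t)\ \text{for all balls}\ B.
\end{equation}

Let $\|u\|_{L^\varphi(\cx)}:=\inf\{\lambda>0:\ \int_\cx\varphi(x,|u(x)|/\lambda)\,d\mu(x)\le1\}$ and
$$S_Lu(x):=\left\{\int_0^\infty\int_{B(x,t)}|t^2Le^{-t^2L}u(y)|^2\,\frac{d\mu(y)\,dt}{\mu(B(x,t))t}\right\}^{1/2}.$$
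The space $\widetilde H_{\varphi,\,L}(\cx)$ consists of all $u$ in the closure of the range of $L$ for which $\|u\|_{H_{\varphi,\,L}(\cx)}:=\|S_Lu\|_{L^\varphi(\cx)}$ is finite. Its completion is $H_{\varphi,\,L}(\cx)$. For $\varphi(x,t)=t^p$ this is $H^p_L(\cx)$. Fix an integer $M>\frac n2[\frac{q(\varphi)}{i(\varphi)}-\frac12]$.

\begin{lemma}\label{l2.3}
Let $L$ satisfy Assumptions (A) and (B).

{\rm(i)} Let $B$ be a ball of radius $r_B$, $b\in\cd(L^M)$ and $\lambda\ge0$. Suppose that, for $0\le l\le M$, $L^lb$ is supported in $B$ and $\|(r_B^2L)^lb\|\le\lambda r_B^{2M}[\mu(B)]^{1/2}$. Then $\int_\cx\varphi(x,S_L(L^Mb)(x))\,d\mu(x)\ls\varphi(B,\lambda)$.

{\rm(ii)} For all $u\in\widetilde H_{\varphi,\,L}(\cx)$, $\|u\|_{L^\varphi(\cx)}\ls\|u\|_{H_{\varphi,\,L}(\cx)}$.
\end{lemma}

\begin{proof}
Part (i) is \cite[(1.5)]{yy}. For (ii), choose an upper type $p_1$ for which the reverse H\"older inequality of order $2/(2-p_1)$ holds, as in \cite[Section 4.1]{yy}. For $b$ as in (i) and $\lambda>0$, H\"older's inequality gives
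$$\int_B\varphi(x,|L^Mb|)\,d\mu\ls\int_B\varphi(x,\lambda)\left(1+|L^Mb/\lambda|^{p_1}\right)d\mu\ls\varphi(B,\lambda).$$
Now use \eqref{2.4} and the atomic decomposition \cite[Proposition 4.7]{yy}. It writes $u$ with $\|u\|_{H_{\varphi,\,L}(\cx)}=1$ as a series $\sum_jL^Mb_j$ of such functions, convergent in $L^2(\cx)$, with $\sum_j\varphi(B_j,\lambda_j)\ls1$.
\end{proof}

\section{The principal symbol of $L$}\label{s3}

\subsection{Equivalent characterizations of the Davies-Gaffney estimates}

\begin{theorem}\label{t3.1}
Let $L$ satisfy Assumption (A). Then the following are equivalent.

{\rm(i)} $L$ satisfies Assumption (B).

{\rm(ii)} Every $f\in\Lip_b(\cx)$ acts boundedly on $\cv$, and there is a symmetric bilinear map $\Gamma:\Lip_b(\cx)\times\Lip_b(\cx)\to L^\infty(\cx;\rr)$ such that, with $\Gamma(f):=\Gamma(f,f)$,
\begin{equation}\label{3.1}
\Gamma(fh,g)=f\Gamma(h,g)+h\Gamma(f,g),\qquad0\le\Gamma(f)\le|\nabla f|^2
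\end{equation}
almost everywhere and, for all $u\in\cv$,
\begin{equation}\label{3.2}
\fa(fu)=\re\fa(u,f^2u)+\int_\cx\Gamma(f)|u|^2\,d\mu.
\end{equation}

{\rm(iii)} For all $f\in\Lip_b(\cx)$ and $u\in\cd(L)$, $\re\la Lu,f^2u\ra+\int_\cx|\nabla f|^2|u|^2\,d\mu\ge0$.

\noindent In this case $\Gamma$ is unique and, for all $f\in\Lip_b(\cx)$, $u,v\in\cv$ and $s\in\rr$,
\begin{equation}\label{3.3}
\fa(e^{isf}u,e^{isf}v)=\fa(u,v)+is[\fa(fu,v)-\fa(u,fv)]+s^2\la\Gamma(f)u,v\ra.
\end{equation}
Moreover, $\Gamma\equiv0$ if and only if $L$ is a multiplication operator.
\end{theorem}

We call $\Gamma$ the \emph{principal symbol} of $L$.

\begin{proof}
In Steps 1 through 4 we assume (i). For $t>0$ and $f,g\in\Lip_b(\cx)$, let
$$T_t:=2t^{-2}[I-\cos(t\sqrt L)],\qquad G_t(f,g):=-\tfrac12[[T_t,f],g].$$
Since $0\le2(1-\cos x)\le x^2$, the spectral theorem gives
\begin{equation}\label{3.4}
T_t\ge0\quad\text{and}\quad\lim_{t\to0}\la T_tu,u\ra=\fa(u)\in[0,\infty]\quad\text{for all}\ u\in L^2(\cx).
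\end{equation}
Here we use dominated convergence if $u\in\cv$ and Fatou's lemma otherwise. Since $G_t(f,g)=t^{-2}[[\cos(t\sqrt L),f],g]$, it follows from \eqref{2.1} and Lemma \ref{l2.1}(i) that, for all Borel sets $U$ and all $h\in\Lip_b(\cx)$,
\begin{equation}\label{3.5}
\|\chi_UG_t(f,g)\chi_U\|\le\Lip(f|_U)\Lip(g|_U),\qquad\lim_{t\to0}\|[G_t(f,g),h]\|=0.
\end{equation}
Steps 1 through 4 use only \eqref{3.4} and \eqref{3.5}. Expanding the commutators, we have
\begin{equation}\label{3.6}
2G_t(f,g)=fT_tg+gT_tf-T_tfg-fgT_t.
\end{equation}
So $G_t(f,g)$ is self-adjoint and symmetric in $f$ and $g$, and
\begin{equation}\label{3.7}
\la T_t(fu),fu\ra=\re\la T_tu,f^2u\ra+\la G_t(f,f)u,u\ra.
\end{equation}

{\bf Step 1.} {\it Lipschitz functions act on $\cv$.} Let $c>\sup|f|$ and $g:=(c^2-f^2)^{1/2}\in\Lip_b(\cx)$. Add \eqref{3.7} for $f$ and for $g$, and drop the nonnegative term $\la T_t(gu),gu\ra$. This gives
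$$\la T_t(fu),fu\ra\le c^2\la T_tu,u\ra+\left\{[\Lip(f)]^2+[\Lip(g)]^2\right\}\|u\|^2.$$
By \eqref{3.4}, $f$ acts boundedly on $\cv$.

{\bf Step 2.} {\it Construction of $\Gamma$.} By polarization, $\la T_tu,v\ra\to\fa(u,v)$ for $u,v\in\cv$. Hence, by \eqref{3.6} and Step 1, $\la G_t(f,g)u,v\ra$ converges for such $u$ and $v$. The operators $G_t(f,g)$ are uniformly bounded, so they converge weakly to a bounded self-adjoint operator. By \eqref{3.5}, the limit commutes with $\Lip_b(\cx)$. By Lemma \ref{l2.1}(ii), it is multiplication by a real function $\Gamma(f,g)$, and
\begin{equation}\label{3.8}
|\Gamma(f,g)|\le\Lip(f|_U)\Lip(g|_U)\quad\text{almost everywhere on}\ U.
\end{equation}
Letting $t\to0$ in \eqref{3.7} gives \eqref{3.2}, which determines $\Gamma$. The Leibniz rule follows from the identity $G_t(g,fh)=G_t(g,f)h+fG_t(g,h)$.

{\bf Step 3.} {\it Proof of \eqref{3.3}.} Conjugation by $e^{isf}$ preserves the operator norm. Taylor's formula in $s$ therefore gives
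$$\left\|e^{-isf}T_te^{isf}-T_t-is[T_t,f]-s^2G_t(f,f)\right\|\le\tfrac13|s|^3\|[G_t(f,f),f]\|.$$
The right side tends to $0$ with $t$. Since $e^{isf}$ acts on $\cv$ by Step 1, we obtain \eqref{3.3}. Taking $u=v$ and letting $s\to\infty$ shows that $\Gamma(f)\ge0$.

{\bf Step 4.} {\it The bound by the slope.} Let $a>0$ be rational. The set $\{|\nabla f|<a\}$ is covered by the closed sets
$$U_j:=\{x:\ |f(y)-f(x)|\le a\,d(x,y)\ \text{for all}\ y\in B(x,1/j)\},\qquad j\ge1.$$
Each $U_j$ is a countable union of Borel sets of diameter less than $1/j$, and $f$ is $a$-Lipschitz on each of them. By \eqref{3.8}, $\Gamma(f)\le a^2$ almost everywhere on $\{|\nabla f|<a\}$. This proves (ii).

{\bf Step 5.} {\it The other implications.} Since $\fa(fu)\ge0$, (ii) implies (iii). Assume (iii) and let $f:=\min\{\dist(\cdot,E),\dist(E,F)\}$. Applying (iii) to $e^{\alpha f}$ gives \eqref{2.2}, and Lemma \ref{l2.2} gives (i).

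{\bf Step 6.} {\it Vanishing symbols.} If $L$ is a multiplication operator, then $G_t=0$. Conversely, let $\Gamma\equiv0$. By \eqref{3.3}, $s\mapsto\fa(e^{isf}u)$ is affine and nonnegative, hence constant. So the unitary operators $e^{isf}$ commute with $(I+L)^{-1}$, and so does $f$. By Lemma \ref{l2.1}(ii), $(I+L)^{-1}$ is a multiplication operator, and then so is $L$.
\end{proof}

\begin{remark}\label{r3.2}
By \eqref{3.8}, $\Gamma$ is local: if $f-\widetilde f$ is constant on a Borel set, then $\Gamma(f,g)=\Gamma(\widetilde f,g)$ almost everywhere on that set. Also $\Gamma(\vartheta\circ f,g)=(\vartheta'\circ f)\Gamma(f,g)$ for $\vartheta\in C^1(\rr)$. This follows from \eqref{3.1} for polynomials, and then from \eqref{3.8} by approximation in $C^1$ on an interval containing the range of $f$.
\end{remark}

\subsection{Diffusions and sectorial operators}

The next corollary shows that $L$ has the principal symbol of a diffusion.

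\begin{corollary}\label{c3.3}
Let $L$ satisfy Assumptions (A) and (B).

{\rm(i)} There is $u_0\in\cd(L)$ with $u_0\ne0$ almost everywhere. Let $d\nu:=|u_0|^2\,d\mu$ and $W:=\re(Lu_0/u_0)\in L^2(\nu)$. Then
\begin{equation}\label{3.9}
\fa(fu_0)=\int_\cx\left[\Gamma(f)+Wf^2\right]d\nu\quad\text{for all}\ f\in\Lip_b(\cx).
\end{equation}
The form $\ce(f):=\int_\cx\Gamma(f)\,d\nu$ is closable in $L^2(\nu)$, and its closure is a Dirichlet form.

{\rm(ii)} If $L$ commutes with complex conjugation and the Lipschitz functions with bounded support form a core of $\fa$, then $e^{-tL}$ preserves positivity.
\end{corollary}

\begin{proof}
Choose $u_j\in\cd(L)$, $j\ge1$, with dense span in $L^2(\cx)$ and with $\sum_j(\|u_j\|+\|Lu_j\|)<\infty$. Let $\xi_j$ be independent and uniformly distributed on $[0,1]$. For almost every $x$ some $u_j(x)$ is nonzero, so $\sum_j\xi_ju_j(x)\ne0$ almost surely. Fubini's theorem provides $u_0$, and \eqref{3.9} is \eqref{3.2}.

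Let $f_j,f\in\Lip_b(\cx)$ and $f_j\to f$ in $L^2(\nu)$. Take a bounded $\vartheta\in C^1(\rr)$ with $|\vartheta'|\le1$ which is the identity on the range of $f$. By \eqref{3.9}, the lower semicontinuity of $\fa$, dominated convergence and Remark \ref{r3.2},
$$\ce(f)\le\liminf_j\ce(\vartheta\circ f_j)\le\liminf_j\ce(f_j).$$
If now $f_j\to0$ in $L^2(\nu)$ and $\{f_j\}$ is $\ce$-Cauchy, then $\ce(f_l)\le\liminf_j\ce(f_l-f_j)\to0$ as $l\to\infty$. Thus $\ce$ is closable. It is Markovian by the chain rule, so its closure is a Dirichlet form.

For (ii), let $f$ be real and Lipschitz with bounded support, and let $u$ be a Lipschitz cutoff equal to $1$ on that support. By locality, $\Gamma(|f|)=\Gamma(f)$. Hence \eqref{3.2} gives $\fa(|f|)=\fa(f)$. By density and lower semicontinuity, $\fa(|v|)\le\fa(v)$ for all real $v\in\cv$. This is the first Beurling-Deny criterion.
\end{proof}

The proof of Theorem \ref{t3.1} also applies to operators given by sectorial forms, such as those in \cite{hm}, for which \eqref{2.1} is not available.

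\begin{proposition}\label{p3.4}
Let $A$ be the operator of a densely defined closed form $\mathfrak b$ with $|\im\mathfrak b(u,u)|\ls\re\mathfrak b(u,u)$. Let $L$ be the self-adjoint operator of the real part $\fa$ of $\mathfrak b$. If $e^{-tA}$ satisfies \eqref{1.1}, then a positive multiple of $L$ satisfies Assumptions (A) and (B). If, in addition, $L$ is a multiplication operator, then so is $A$.
\end{proposition}

\begin{proof}
Let $R_t:=(I+t^2A)^{-1}$ and $T_t:=t^{-2}[I-(R_t+R_t^\ast)/2]$. With $u_t:=R_tu$,
$$\la T_tu,u\ra=\re\la Au_t,u\ra=\fa(u_t)+t^2\|Au_t\|^2,$$
and $u_t\to u$ in $L^2(\cx)$. If $u\notin\cv$, this quantity tends to $\infty$ by lower semicontinuity. If $u\in\cv$, it equals $\re\mathfrak b(u_t,u)\ls[\fa(u_t)\fa(u)]^{1/2}$. Then $u_t$ is bounded in $\cv$, so $u_t\to u$ weakly in $\cv$. Thus \eqref{3.4} holds.

Call a family $\{S_t\}$ \emph{localized} if $\|\chi_FS_t\chi_E\|\le Ce^{-c\dist(E,F)/t}$ for some $C,c>0$. Since $R_t=\int_0^\infty e^{-s}e^{-st^2A}\,ds$, the families $\{R_t\}$ and $\{R_t^\ast\}$ are localized. Let $S_t=\chi_US_t\chi_U$ be localized and $\Lip(f|_U)\le1$. With $A_j$ and $f_t$ as in the proof of Lemma \ref{l2.1} for $\delta=t$,
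$$[S_t,f]=[S_t,(f-f_t)\chi_U]+t\sum_ll\sum_j\chi_{A_j}S_t\chi_{A_{j+l}}.$$
By orthogonality, the inner sum, placed between $\chi_F$ and $\chi_E$, has norm at most $C\exp(-c\max\{|l|-1,\dist(E,F)/t\})$. Hence $\{t^{-1}[S_t,f]\}$ is localized, with constants depending only on $C$ and $c$. Applying this three times gives \eqref{3.5} up to a constant factor $C_0$. By Steps 1 through 4 above, $L/C_0$ satisfies Theorem \ref{t3.1}(ii).

Finally, let $L$ be multiplication by $V$. Then $\mathfrak b$ is represented by a bounded operator on $\cv=L^2((1+V)\mu)$. This operator has propagation $0$, because $\mathfrak b(u,v)=\lim_{t\to0}t^{-2}\la u-R_tu,v\ra=0$ when $u$ and $v$ are supported at positive distance. Lemma \ref{l2.1}, whose proof needs only a $\sigma$-finite measure, shows that it is a multiplication operator. Hence so is $A$.
\end{proof}

\section{Spaces which carry Davies-Gaffney operators}\label{s4}

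In this section we find the optimal distance in \eqref{1.1} and deduce the existence criterion. Let $\ell(\gamma)$ be the length of a curve $\gamma$.

\begin{definition}\label{d4.1}
A \emph{plan} is a Borel probability measure $\pi$ on $C([0,1],\cx)$, concentrated on absolutely continuous curves, such that for every $t\in[0,1]$ the law of $\gamma_t$ is absolutely continuous with respect to $\mu$. The \emph{essential distance} $\rho(E,F)$ of two Borel sets is the infimum of all $r$ for which some plan satisfies $\gamma_0\in E$, $\gamma_1\in F$ and $\ell(\gamma)\le r$ almost surely. Here $\inf\emptyset:=\infty$.
\end{definition}

Clearly $\rho(E,F)\ge\dist(E,F)$. Plans are the test plans of \cite{ags} without the quantitative bounds. For the duality between plans and the modulus of curve families, see \cite{ads}; a related distance, defined through the modulus, appears in \cite{crs}.

\begin{theorem}\label{t4.2}
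Let $E$ and $F$ be Borel subsets of $\cx$.

{\rm(i)} If $L$ satisfies Assumptions (A) and (B), then, for all $t>0$,
$$\|\chi_Fe^{-tL}\chi_E\|\le\exp\left\{-\frac{[\rho(E,F)]^2}{4t}\right\}.$$

{\rm(ii)} If $r>\rho(E,F)$, there is an operator $L$ satisfying Assumptions (A) and (B) such that $\|\chi_Fe^{-tL}\chi_E\|\ge e^{-r^2/(4t)}$ for all sufficiently small $t$.
\end{theorem}

To prove Theorem \ref{t4.2}, we need two known results. The first is the density in energy of Lipschitz functions \cite[(1.1), Proposition 4.3 and Sections 7 and 8]{ags}, in the case where the weak upper gradient is $1$.

\begin{lemma}\label{l4.3}
Let $\nu$ be a finite Borel measure on $\cx$ and $f$ a bounded real Borel function. Suppose that $|f(\gamma_1)-f(\gamma_0)|\le\ell(\gamma)$ almost surely for every probability measure on absolutely continuous curves which has finite mean energy and whose time marginals are bounded by a fixed multiple of $\nu$. Then there are Lipschitz functions $f_j$ and a function $0\le g\le1$ such that $f_j\to f$ and $|\nabla f_j|\to g$ in $L^2(\nu)$.
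\end{lemma}

The second is the main theorem of Hino and Ram\'irez \cite{hr}, in our normalization.

\begin{lemma}\label{l4.4}
Let $\nu$ be a finite measure and $(\ce,\cf)$ a symmetric Dirichlet form on $L^2(\nu)$, with nonnegative generator $L_0$, such that $1\in\cf$ and $\ce(1,1)=0$. Assume that it is local: $\ce(\vartheta_1\circ f,\vartheta_2\circ f)=0$ for real $f\in\cf$ and $\vartheta_1,\vartheta_2\in C^1_c(\rr)$ with disjoint supports. For sets $E$ and $F$ of positive measure, let $D$ be the supremum of $\einf_Ff-\esup_Ef$ over all bounded real $f\in\cf$ such that
\begin{equation}\label{4.1}
\ce(fh,f)-\tfrac12\ce(f^2,h)\le\|h\|_{L^1(\nu)}\quad\text{for all bounded real}\ h\in\cf.
\end{equation}
Then $\lim_{t\to0}4t\log\int_Fe^{-tL_0}\chi_E\,d\nu=-D^2$.
\end{lemma}

We also need a function which measures the essential distance from a set. Fix a probability measure $\mu_0$ with the same null sets as $\mu$.

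\begin{lemma}\label{l4.5}
Let $\mu(E)>0$ and let $R\in[0,\rho(E,F)]$ be finite. There is a Borel function $f:\cx\to[0,R]$ such that $f=0$ almost everywhere on $E$, $f=R$ almost everywhere on $F$, and $|f(\gamma_1)-f(\gamma_0)|\le\ell(\gamma)$ almost surely for every plan.
\end{lemma}

\begin{proof}
For rational $r>0$, let $\mathcal P_r$ be the set of plans with $\gamma_0\in E$ and $\ell(\gamma)\le r$ almost surely. It contains the constant curves distributed according to $\mu_0(\cdot\,|E)$, and it is closed under countable convex combinations. For each of its elements consider the set where the density of the law of $\gamma_1$ is positive. By taking a convex combination of a maximizing sequence, we find $\pi_r\in\mathcal P_r$ for which this set, denoted by $E_r$, has the largest $\mu_0$-measure. Then
\begin{equation}\label{4.2}
\gamma_1\in E_r\ \text{almost surely for every plan in}\ \mathcal P_r.
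\end{equation}
Let $f(x):=\min\{R,\inf\{r:\ x\in E_r\}\}$. The constant curves show that $f=0$ almost everywhere on $E$. If $\mu(F\cap E_r)>0$, then conditioning $\pi_r$ on $\{\gamma_1\in F\}$ gives $\rho(E,F)\le r$. So $f=R$ almost everywhere on $F$.

Let $\pi$ be a plan and let $r,r'>0$ be rational. We claim that the event
$$\{\gamma_0\in E_r,\ \ell(\gamma)\le r',\ \gamma_1\notin E_{r+r'}\}$$
is $\pi$-null. Otherwise, let $\pi'$ be $\pi$ conditioned on it. The initial law of $\pi'$ has a density $h$ with respect to the terminal law of $\pi_r$. The plan $h(\gamma_1)\,d\pi_r(\gamma)$ belongs to $\mathcal P_r$, and its terminal law is the initial law of $\pi'$. Disintegrate both plans over this common law and concatenate the curves. This gives a plan in $\mathcal P_{r+r'}$ with $\gamma_1\notin E_{r+r'}$ almost surely, contrary to \eqref{4.2}.

By the claim, $f(\gamma_1)\le f(\gamma_0)+\ell(\gamma)$ almost surely. Reversing time gives the other inequality.
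\end{proof}

Now we prove Theorem \ref{t4.2} from these three lemmas.

\begin{proof}[Proof of Theorem \ref{t4.2}]
(i) We may assume that $\mu(E)>0$. Let $R$ and $f$ be as in Lemma \ref{l4.5}. By Lemma \ref{l2.2}, it suffices to verify \eqref{2.2}. Fix $v\in\cd(L)$ and let $\nu:=|v|^2\mu+\mu_0$. The measures on curves in Lemma \ref{l4.3} are plans, so that lemma provides $f_j$ and $g$. Passing to a subsequence, we may assume that $f_j\to f$ almost everywhere. Let $\widetilde f_j$ be the truncation of $f_j$ to $[0,R]$, so that $|\nabla\widetilde f_j|\le|\nabla f_j|$. By Theorem \ref{t3.1}(iii),
$$\re\la Lv,e^{2\alpha\widetilde f_j}v\ra\ge-\alpha^2\int_\cx e^{2\alpha\widetilde f_j}|\nabla f_j|^2|v|^2\,d\mu.$$
The exponentials converge boundedly almost everywhere, and $|\nabla f_j|^2|v|^2\to g^2|v|^2$ in $L^1(\cx)$. Since $g\le1$, \eqref{2.2} follows.

(ii) Choose $r'$ and $\epsilon>0$ with $r'+\epsilon<r$, and a plan $\pi$ with $\gamma_0\in E$, $\gamma_1\in F$ and $\ell(\gamma)\le r'$ almost surely. Let $\widehat\gamma$ be the arc length parametrization of $\gamma$, and put
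$$\nu_0(U):=\int\int_0^1\chi_U(\gamma_t)|\dot\gamma_t|\,dt\,d\pi(\gamma),\qquad\nu:=\nu_0+\epsilon\mu_0.$$
Then $\nu$ and $\mu$ have the same null sets, and $\nu(\cx)\le r'+\epsilon$. For bounded Lipschitz functions, write $f_\gamma:=f\circ\widehat\gamma$ and define
\begin{equation}\label{4.3}
\ce(f,h):=\int\int_0^{\ell(\gamma)}f_\gamma'(s)\overline{h_\gamma'(s)}\,ds\,d\pi(\gamma).
\end{equation}

Suppose that $\{f_j\}$ is $\ce$-Cauchy and $f_j\to f$ in $L^2(\nu)$. Along a subsequence, $f_j\to f$ almost everywhere, and $(f_j)_\gamma$ converges in $W^{1,2}(0,\ell(\gamma))$ for almost every $\gamma$. The continuous limit $f_\gamma$ equals $f\circ\widehat\gamma$ almost everywhere. It also does so at both endpoints, since their laws are absolutely continuous. The case $f=0$ shows that $\ce$ is closable. On the domain $\cf$ of the closure, \eqref{4.3} remains true, and the Cauchy-Schwarz inequality gives
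\begin{equation}\label{4.4}
\int|f(\gamma_1)-f(\gamma_0)|\,d\pi(\gamma)\le[r'\ce(f,f)]^{1/2}.
\end{equation}
By the chain rule in one variable, the closure is a Dirichlet form satisfying the hypotheses of Lemma \ref{l4.4}. Let $L_0$ be its generator.

By the product rule and $\nu_0\le\nu$, each $f\in\Lip_b(\cx)$ acts boundedly on $\cf$. For $u\in\cf$,
$$\re\Big[u_\gamma'\overline{(f_\gamma^2u_\gamma)'}\Big]=|(f_\gamma u_\gamma)'|^2-|f_\gamma'|^2|u_\gamma|^2,\qquad|f'_\gamma|\le|\nabla f|\circ\widehat\gamma.$$
Integrating, we see that $L_0$ satisfies Theorem \ref{t3.1}(iii) on $(\cx,d,\nu)$. Multiplication by $(d\nu/d\mu)^{1/2}$ is a unitary map from $L^2(\nu)$ onto $L^2(\cx)$ which commutes with characteristic functions. It carries $L_0$ to an operator $L$ satisfying Assumptions (A) and (B).

If $f$ satisfies \eqref{4.1}, then the choice $h=1$ gives $\ce(f,f)\le r'+\epsilon$. By \eqref{4.4}, $\einf_Ff-\esup_Ef\le r'+\epsilon$. So $D<r$. Since
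$$\|\chi_Fe^{-tL}\chi_E\|\ge\frac1{\nu(\cx)}\int_Fe^{-tL_0}\chi_E\,d\nu,$$
Lemma \ref{l4.4} gives (ii).
\end{proof}

\begin{corollary}\label{c4.6}
The following are equivalent.

{\rm(i)} Some operator satisfying Assumptions (A) and (B) is not a multiplication operator.

{\rm(ii)} Some operator given by a sectorial form, as in Proposition \ref{p3.4}, satisfies \eqref{1.1} and is not a multiplication operator.

{\rm(iii)} There is a plan which is not concentrated on constant curves.
\end{corollary}

\begin{proof}
By Proposition \ref{p3.4}, (i) and (ii) are equivalent. If (iii) fails, then $\rho(E,\cx\setminus E)=\infty$ for every Borel set $E$. By Theorem \ref{t4.2}(i), $e^{-tL}$ commutes with every $\chi_E$, so $L$ is a multiplication operator.

If (iii) holds, there are disjoint balls $E$ and $F$, a rational time $t$ and a finite $r$ such that the event $\{\gamma_0\in E,\ \gamma_t\in F,\ \ell(\gamma)\le r\}$ has positive probability. Conditioning on it and restricting the curves to $[0,t]$ shows that $\rho(E,F)<\infty$. Theorem \ref{t4.2}(ii) then gives an operator with $\chi_Fe^{-sL}\chi_E\ne0$ for small $s$.
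\end{proof}

\begin{remark}\label{r4.7}
(i) Condition (iii) fails on totally disconnected spaces and on snowflakes, since they contain no nonconstant rectifiable curve.

(ii) It can also fail on spaces with many such curves. Let $\cx\subset\rr^n$ be closed. Suppose that, in some linear coordinates, each coordinate maps $\mu$-almost every point into a fixed Lebesgue null set. An absolutely continuous function has derivative zero almost everywhere on the preimage of a null set. So, by Fubini's theorem, every plan is concentrated on constant curves. This is the projection argument used for the modulus in \cite{bp}; see also \cite{ch}. It applies to the Sierpi\'nski carpet, where the ternary digits of each coordinate are independent with probabilities $(3/8,1/4,3/8)$, and to the gasket, where the binary digits have probabilities $(2/3,1/3)$. It also applies to $\rr^n$ with a product of singular doubling measures.

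(iii) On all these spaces, $S_Lu$ depends only on $|u|$ for every $L$ satisfying Assumptions (A) and (B). Thus the quasi-norm of $H_{\varphi,\,L}(\cx)$ detects no cancellation.
\end{remark}

\section{Applications to spectral multipliers}\label{s5}

In this section $L$ satisfies Assumptions (A) and (B).

\begin{definition}\label{d5.1}
The \emph{rank} of $L$, denoted by $\rank L$, is the supremum of all $k$ for which there are $f_1,\dots,f_k\in\Lip_b(\cx)$ such that the matrix $(\Gamma(f_j,f_l))_{j,l}$ is positive definite on a set of positive measure. If there is no such $k\ge1$, the rank is $0$.
\end{definition}

By Theorem \ref{t3.1}, $\rank L\ge1$ unless $L$ is a multiplication operator. For a Dirichlet form with a core of Lipschitz functions, the rank is the index studied by Hino \cite{hi}.

\subsection{Oscillating test functions}

The next lemma shows that $\Gamma$ governs $L$ at high frequencies, as a principal symbol should.

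\begin{lemma}\label{l5.2}
Let $f\in\Lip_b(\cx)$.

{\rm(i)} If $m$ is bounded and continuous on $[0,\infty)$ and $u\in L^2(\cx)$, then
$$\lim_{s\to\infty}\left\|m(s^{-2}L)(e^{isf}u)-m(\Gamma(f))e^{isf}u\right\|=0.$$

{\rm(ii)} If $w\in L^1(\cx)$ and $\Gamma(f)\ge c>0$ almost everywhere on $\{w\ne0\}$, then $\int_\cx e^{isf}w\,d\mu\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
(i) The operator $L_s:=s^{-2}e^{-isf}Le^{isf}$ is self-adjoint with form domain $\cv$. Let $z=\pm i$ and $v_s:=(L_s-z)^{-1}u$. Then $\|v_s\|\le\|u\|$ and $\fa(e^{isf}v_s)=s^2\re\la u,v_s\ra\le s^2\|u\|^2$. Adding \eqref{3.3} for $s$ and $-s$, applied to $e^{isf}v_s$, we get
$$\fa(v_s)\le2\fa(e^{isf}v_s)+2s^2\la\Gamma(f)v_s,v_s\ra\ls s^2.$$
So $v_s/s$ is bounded in $\cv$ and tends to $0$ in $L^2(\cx)$. Hence $v_s/s$ and $fv_s/s$ tend to $0$ weakly in $\cv$. For $v\in\cv$, \eqref{3.3} gives
$$\la u,v\ra=s^{-1}\fa(v_s/s,v)+i[\fa(fv_s/s,v)-\fa(v_s/s,fv)]+\la(\Gamma(f)-z)v_s,v\ra,$$
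and the terms containing $\fa$ tend to $0$. Therefore $v_s\to v_\infty:=(\Gamma(f)-z)^{-1}u$ weakly in $L^2(\cx)$. The convergence is strong, because
$$\|v_s\|^2=|\im\la u,v_s\ra|\to|\im\la u,v_\infty\ra|=\|v_\infty\|^2.$$
Thus $L_s\to\Gamma(f)$ in the strong resolvent sense. This implies that $m(L_s)\to m(\Gamma(f))$ strongly \cite[Theorem VIII.20]{rs}, which is (i).

(ii) Let $m(\lambda):=\lambda/(1+\lambda)$ and write $w=m(\Gamma(f))u\overline v$ with $u,v\in L^2(\cx)$. By (i), the integral equals $\la e^{isf}u,m(s^{-2}L)v\ra+o(1)$. By the spectral theorem, $m(s^{-2}L)v\to0$.
\end{proof}

For $R\ge1$, let $Q_R:=[-R/2,R/2]^k$. A function on $\rr^k$ is \emph{$R$-periodic} if it is invariant under $R\zz^k$. For a trigonometric polynomial $P(y)=\sum_\xi c_\xi e^{i\xi\cdot y}$, put $m(-\Delta)P(y):=\sum_\xi m(|\xi|^2)c_\xi e^{i\xi\cdot y}$.

\begin{lemma}\label{l5.3}
Let $1\le k\le\rank L$. There is a bounded Lipschitz map $\Phi:\cx\to\rr^k$ with the following property. Given a bounded continuous function $m$ on $[0,\infty)$, an $R$-periodic trigonometric polynomial $P$ and $\epsilon>0$, there is a compact set $E$ of positive measure such that, for all $0\le w\in L^1(E)$:

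{\rm(i)} for every continuous $R$-periodic function $H$,
$$\lim_{s\to\infty}\int_EH(s\Phi)w\,d\mu=R^{-k}\int_Ew\,d\mu\int_{Q_R}H(y)\,dy;$$

{\rm(ii)} for every continuous nondecreasing function $\beta:[0,\infty)\to[0,\infty)$,
\begin{align*}
&\liminf_{s\to\infty}\int_E\beta\left(\left|m(s^{-2}L)[P(s\Phi)\chi_E]\right|\right)w\,d\mu\\
&\qquad\ge R^{-k}\int_Ew\,d\mu\int_{Q_R}\beta\left((|m(-\Delta)P(y)|-\epsilon)_+\right)dy.
\end{align*}
\end{lemma}

\begin{proof}
Take $\Phi=(f_1,\dots,f_k)$ as in Definition \ref{d5.1} and let $A:=(\Gamma(f_j,f_l))_{j,l}$. The essential range of $A$ contains a positive definite matrix $A_0$. Replacing $\Phi$ by $A_0^{-1/2}\Phi$, we may assume that $A_0=I$. Note that $\Gamma(\xi\cdot\Phi)=A\xi\cdot\xi$. By inner regularity, there is a compact set $E$ of positive measure on which $A\ge I/2$ and
$$\sum_\xi|c_\xi|\left|m(A\xi\cdot\xi)-m(|\xi|^2)\right|\le\epsilon/2.$$

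For $H(y)=e^{i\xi\cdot y}$ with $\xi\ne0$, (i) follows from Lemma \ref{l5.2}(ii). For constants it is trivial, and the general case follows by uniform approximation.

Apply Lemma \ref{l5.2}(i) to each frequency of $P$. It shows that, on $E$,
$$\left|m(s^{-2}L)[P(s\Phi)\chi_E]-[m(-\Delta)P](s\Phi)\right|\le\epsilon$$
outside a set whose measure tends to $0$ as $s\to\infty$. Thus (ii) follows from (i), applied to the bounded function $H:=\beta((|m(-\Delta)P|-\epsilon)_+)$.
\end{proof}

We shall use the following polynomials, as in \cite{dl}. If $\widehat\kappa\in C_c^\infty(\rr^k)$, let
\begin{equation}\label{5.1}
P_R(y):=\sum_{z\in\zz^k}\kappa(y+Rz)=R^{-k}\sum_{\xi\in(2\pi/R)\zz^k}\widehat\kappa(\xi)e^{i\xi\cdot y}.
\end{equation}
For continuous $m$, the values of $m(-\Delta)P_R$ are Riemann sums, so $m(-\Delta)P_R\to m(-\Delta)\kappa$ pointwise as $R\to\infty$.

\subsection{Transplantation on Lebesgue spaces}

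\begin{theorem}\label{t5.4}
Let $L$ satisfy Assumptions (A) and (B), $1\le k\le\rank L$ and $p\in[1,\infty)$. Then, for every bounded continuous function $m$ on $[0,\infty)$,
$$\|m(-\Delta)\|_{L^p(\rr^k)\to L^p(\rr^k)}\le\liminf_{t\to0}\|m(tL)\|_{L^p(\cx)\to L^p(\cx)}.$$
\end{theorem}

\begin{proof}
Let $N$ be the right side, which we may assume finite. Use Lemma \ref{l5.3} with $P:=P_R$, $w:=1$, $H:=|P_R|^p$ and $\beta(a):=a^p$. It gives
$$\int_{Q_R}(|m(-\Delta)P_R|-\epsilon)_+^p\,dy\le N^p\int_{Q_R}|P_R|^p\,dy.$$
Let $\epsilon\to0$ and then $R\to\infty$. The last integral tends to $\|\kappa\|^p_{L^p(\rr^k)}$. By Fatou's lemma, $\|m(-\Delta)\kappa\|_{L^p(\rr^k)}\le N\|\kappa\|_{L^p(\rr^k)}$. The functions $\kappa$ with $\widehat\kappa\in C_c^\infty(\rr^k)$ are dense in the Schwartz class, which completes the proof.
\end{proof}

Equality holds when $L$ is the Laplacian in the first $k$ variables of $\rr^n$.

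\subsection{Lower bounds on $H_{\varphi,\,L}(\cx)$}

Let $N_\varphi(\tau)$ be the operator quasi-norm of $L^{i\tau}$ on $\widetilde H_{\varphi,\,L}(\cx)$. By \cite[Corollary 6.13]{yy}, for every $\epsilon>0$,
\begin{equation}\label{5.2}
N_\varphi(\tau)\le C(\epsilon)(1+|\tau|)^{n[q(\varphi)/i(\varphi)-1/2]+\epsilon}.
\end{equation}
We now prove a lower bound under the same hypotheses.

\begin{theorem}\label{t5.5}
Let $\cx$ and $\varphi$ be as in Subsection \ref{s2.3}, with $\varphi$ of uniformly upper type $p\in(0,1]$. Let $L$ satisfy Assumptions (A) and (B), and let $1\le k\le\rank L$. Then there is $c>0$ such that, for all sufficiently large $|\tau|$,
$$N_\varphi(\tau)\ge c|\tau|^{k(1/p-1/2)}.$$
\end{theorem}

\begin{proof}
Fix $\Phi$ as in Lemma \ref{l5.3}. Take an even function $0\le\psi\in C_c^\infty((-1/2,1/2))$ with integral $1$, and put
$$\Theta(\lambda):=\int_\rr\psi(t)\cos(t\lambda)\,dt,\qquad\Psi(\lambda):=\lambda^{2M}\Theta(\lambda).$$
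Then $\Psi>0$ on $(0,2]$. Fix a nonzero $\eta\in C_c^\infty(\{\xi\in\rr^k:\ 1/2<|\xi|<2\})$ and define $\kappa$ by $\widehat\kappa(\xi):=\eta(\xi)/\Psi(|\xi|)$. The function $m(\lambda):=\lambda^{i\tau}\Psi(\sqrt\lambda)$, with $m(0):=0$, is bounded and continuous. The function $K:=m(-\Delta)\kappa$ has Fourier transform $\eta(\xi)|\xi|^{2i\tau}$.

Let $P_R$ be as in \eqref{5.1} and $P_R^\ast(y):=\sup_{|z|\le2\Lip(\Phi)}|P_R(y+z)|$. Since $\kappa$ decreases rapidly and $p_0\le1$,
\begin{equation}\label{5.3}
\sup P_R^\ast+\int_{Q_R}(P_R^\ast)^{p_0}\,dy\ls1.
\end{equation}
Given $\epsilon>0$, let $E$ be the set provided by Lemma \ref{l5.3} for $m$ and $P_R$. By \eqref{2.3}, we can choose $\theta>0$ with $\varphi(E,\theta)\sim R^k$. Put
$$w:=\varphi(\cdot,\theta),\qquad g_s:=\theta P_R(s\Phi)\chi_E,\qquad u_s:=\Psi(s^{-1}\sqrt L)g_s.$$
The implicit constants below do not depend on $\tau$, $R$, $\epsilon$ or $s$.

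We first estimate $u_s$ in $H_{\varphi,\,L}(\cx)$. Let $r:=1/s$. Using a maximal $r$-separated set $\{x_j\}$, partition $\cx$ into Borel sets $U_j$ with $B(x_j,r/2)\subset U_j\subset B(x_j,r)$. Then $u_s=\sum_jL^Mb_j$, where
$$b_j:=r^{2M}\Theta(r\sqrt L)(g_s\chi_{U_j})$$
and the sum is over the finitely many $j$ for which $U_j$ meets $E$. We have
$$(r^2L)^l\Theta(r\sqrt L)=(-1)^l\int_\rr\psi^{(2l)}(t)\cos(tr\sqrt L)\,dt.$$
So, by \eqref{2.1}, $b_j$ satisfies the hypotheses of Lemma \ref{l2.3}(i) with $B=B(x_j,2r)$ and $\lambda\sim\sup_{U_j}|g_s|$. This supremum is at most $\theta P_R^\ast(s\Phi(x))$ for every $x\in U_j$. By Lemma \ref{l2.3}(i), \eqref{2.4}, \eqref{2.3} and \eqref{5.3},
\begin{align*}
\int_\cx\varphi(x,S_Lu_s(x))\,d\mu(x)&\ls\sum_j\varphi\Big(U_j,\sup_{U_j}|g_s|\Big)\\
&\ls\int_{\{\dist(\cdot,E)\le2r\}}[P_R^\ast(s\Phi)]^{p_0}w\,d\mu.
\end{align*}
Since $E$ is compact, the part of the last integral outside $E$ tends to $0$ as $s\to\infty$. By Lemma \ref{l5.3}(i), \eqref{5.3} and the choice of $\theta$, the part over $E$ has a limit $\ls1$. Hence $\|u_s\|_{H_{\varphi,\,L}(\cx)}\ls1$ for large $s$.

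Let $N>N_\varphi(\tau)$. By Lemma \ref{l2.3}(ii), there is $\Lambda\sim N$ such that $\|L^{i\tau}u_s\|_{L^\varphi(\cx)}<\Lambda$ for large $s$. Put $\beta(a):=\min\{1,a/\Lambda\}^p$. By \eqref{2.3}, $\beta(a)w(x)\ls\varphi(x,\theta a/\Lambda)$. Since $|L^{i\tau}u_s|=\theta|m(s^{-2}L)[P_R(s\Phi)\chi_E]|$, it follows that
$$\int_E\beta\left(\left|m(s^{-2}L)[P_R(s\Phi)\chi_E]\right|\right)w\,d\mu\ls1.$$
Lemma \ref{l5.3}(ii) now gives $\int_{Q_R}\beta((|m(-\Delta)P_R|-\epsilon)_+)\,dy\ls1$. Letting $\epsilon\to0$ and $R\to\infty$, we obtain from Fatou's lemma that
\begin{equation}\label{5.4}
\int_{\rr^k}\beta(|K(y)|)\,dy\ls1.
\end{equation}

By Plancherel's theorem, $\|K\|_{L^2(\rr^k)}\sim1$. The Hessian of $\log|\xi|$ has eigenvalues $\pm|\xi|^{-2}$, so stationary phase \cite[Chapter VIII]{st} gives $\sup|K|\le h:=C|\tau|^{-k/2}$. Thus $\beta(|K|)\ge\beta(h)(|K|/h)^2$, and \eqref{5.4} yields $\beta(h)\ls h^2$. For large $|\tau|$ this forces $\beta(h)<1$, so that $(h/\Lambda)^p\ls h^2$. Hence $N\gtrsim h^{1-2/p}\sim|\tau|^{k(1/p-1/2)}$, as required.
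\end{proof}

\begin{remark}\label{r5.6}
(i) Fix a nonzero $\phi\in C_c^\infty((0,\infty))$. For $m(\lambda)=\lambda^{i\tau}$, the H\"ormander norm $\sup_{t>0}\|\phi(\cdot)m(t\cdot)\|_{C^\sigma(\rr)}$ is $O(|\tau|^\sigma)$ as $|\tau|\to\infty$. So this norm cannot control $m(L)$ on $H_{\varphi,\,L}(\cx)$ when $\sigma<(\rank L)[1/I(\varphi)-1/2]$. In particular, at least $1/p-1/2$ derivatives are needed on $H^p_L(\cx)$ for every $L$ which is not a multiplication operator.

(ii) Comparing Theorem \ref{t5.5} with \eqref{5.2} for $\varphi(x,t)=t$ gives $\rank L\le n$. For related bounds on the number of independent derivations and on martingale dimensions, proved by geometric measure theory, see \cite{sc,mu,em}.
\end{remark}

\section{Applications to operators with Gaussian bounds}\label{s6}

In this section $\cx:=\rr^n$, with the Euclidean distance and Lebesgue measure. If the kernel of $e^{-tL}$ satisfies
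\begin{equation}\label{6.1}
|p_t(x,y)|\le Ct^{-n/2}e^{-c|x-y|^2/t},
\end{equation}
then, by Schur's test, a positive multiple of $L$ satisfies Assumption (B). This is the Euclidean second order case of the setting of \cite{dos}. Multiplying $L$ by a positive number does not change $N_\varphi(\tau)$ by more than a constant factor.

\begin{theorem}\label{t6.1}
Let $L$ satisfy Assumptions (A) and (B) on $\rr^n$.

{\rm(i)} There is a measurable real symmetric matrix function $A$, with $0\le A\le I$, such that $\Gamma(f,g)=A\nabla f\cdot\nabla g$ for all $f,g\in\Lip_b(\rr^n)$.

{\rm(ii)} If \eqref{6.1} holds, then $A\ge c_0I$ almost everywhere for some $c_0>0$.

{\rm(iii)} Let \eqref{6.1} hold, and let $\varphi$ be as in Subsection \ref{s2.3} with $q(\varphi)=1$ and $i(\varphi)=I(\varphi)=p$. Then
$$\lim_{|\tau|\to\infty}\frac{\log N_\varphi(\tau)}{\log|\tau|}=n\left(\frac1p-\frac12\right).$$
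\end{theorem}

\begin{proof}
(i) By locality, $\Gamma$ extends to unbounded Lipschitz functions. Let $A:=(\Gamma(x_j,x_l))_{j,l}$, so that $0\le A\le I$ by \eqref{3.1}. By the triangle inequality for $\Gamma^{1/2}$, \eqref{3.1} and Rademacher's theorem, for almost every $x$ and all rational vectors $\xi$,
$$\left|[\Gamma(f)(x)]^{1/2}-[A(x)\xi\cdot\xi]^{1/2}\right|\le|\nabla f(x)-\xi|.$$
Let $\xi\to\nabla f(x)$ and polarize.

(ii) Let $E$ be a bounded Borel set and $e_\xi(x):=e^{i\xi\cdot x}$. By Plancherel's theorem and \eqref{6.1},
$$(2\pi)^{-n}\int_{\rr^n}\|e^{-tL/2}(e_\xi\chi_E)\|^2\,d\xi=\int_{\rr^n}\int_E|p_{t/2}(x,y)|^2\,dy\,dx\ls t^{-n/2}|E|.$$
Substitute $t=s^{-2}$ and $\xi=s\zeta$, and let $s\to\infty$. Lemma \ref{l5.2}(i), applied to a bounded Lipschitz function equal to $\zeta\cdot x$ on $E$, and Fatou's lemma give
$$\pi^{n/2}\int_E[\det A(x)]^{-1/2}\,dx=\int_E\int_{\rr^n}e^{-A(x)\zeta\cdot\zeta}\,d\zeta\,dx\ls|E|.$$
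So $\det A$ is bounded below almost everywhere. Since $A\le I$, (ii) follows.

(iii) By (i) and (ii), $\rank L=n$. The upper bound is \eqref{5.2}. The lower bound follows from Theorem \ref{t5.5}, applied with upper types tending to $I(\varphi)$.
\end{proof}

\begin{remark}
The hypotheses on $\varphi$ in (iii) hold for $\varphi(x,t)=t^p$ with $p\in(0,1]$. Thus the smoothness required in \cite[Theorem 1.1]{dy11} and \cite[Theorem 6.10]{yy} on $H^p_L(\rr^n)$ is optimal for every single operator satisfying Assumption (A) and \eqref{6.1}. No regularity or positivity of the kernel, and no formula for $L$, is assumed.
\end{remark}

\end{document}
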